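\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{THE EARTH AS A COLLIDER FOR HEAVY DARK MATTER\\ WITH A LIGHT MEDIATOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neutron stars at the Galactic Center have been used to constrain heavy dark matter that annihilates into light, long-lived mediators decaying to neutrinos. We find that these stars are too faint for present neutrino telescopes, and that the Earth is a far better target in the same model. We prove a lower bound on terrestrial capture that holds even when the Sun and Moon disrupt the captured orbits. For mediators lighter than $2m_e$ that decay inside the Earth, IceCube data then limit the couplings to $(g_\chi g_N)^2<3.1\times10^{-26}\,(m_\chi/{\rm TeV})$ for $m_\chi=10$--$100$~TeV. This is 25 times beyond the reach of a perfect, background-free detector of the size of LZ, and an advantage persists to 10~PeV. The result assumes the standard phase-space density of slow dark matter near the Earth and does not depend on the inner Galactic profile.
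\end{abstract}

\section{Introduction}

Whether dark matter (DM) has any non-gravitational interaction with the Standard Model is still unknown. If a new force carrier links the two, DM can scatter in a celestial body, settle at its center, and annihilate there into mediators whose decay products reach a telescope. Leane et al.\ applied this idea to gamma rays from Galactic Center neutron stars~\cite{Leane}, and Bose, Maity and Ray to neutrinos~\cite{Bose}. Nguyen and Tait~\cite{NT,Nguyen} then reported IceCube bounds on the spin-independent cross section of TeV--PeV DM, for a vector mediator lighter than $2m_e$.

Later work has compared different bodies~\cite{Tong}, treated photon-mediated capture~\cite{Ibarra}, and shown that a light mediator favors solar capture over xenon detectors~\cite{Tomar} (see also Ref.~\cite{Dasgupta}). Capture by the Earth goes back to Gould~\cite{Gould87}. IceCube has searched for the resulting neutrinos at masses up to 10~TeV, assuming contact interactions~\cite{IC1,IC10}. The closest precedent for our study is that of Feng, Smolinsky and Tanedo~\cite{Feng}, who combined terrestrial capture through a dark photon with Sommerfeld-enhanced annihilation~\cite{Delaunay} to forecast a charged-lepton signal. Pospelov and Ray considered neutrinos from a strongly interacting component bound to the Earth~\cite{Pospelov}.

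In this study we first put a ceiling on the neutron star signal. We then derive two results that are, to our knowledge, new. The first is a capture inequality that allows for arbitrary tidal perturbations. The second is a bound on the model of Refs.~\cite{NT,Nguyen} from 10~TeV to 10~PeV that goes beyond both neutron stars and direct detection.

\section{Dark matter capture and annihilation in neutron stars}
\label{sec:NS}

We take the model of Ref.~\cite{NT}: a Dirac fermion $\chi$ and a vector $X$ with $m_X<2m_e$. Direct charges and kinetic mixing together give the low-energy couplings
\begin{equation}
\mathcal L\supset X_\mu\Big(g_\chi\bar\chi\gamma^\mu\chi+g_N\bar N\gamma^\mu N+g_\nu\sum_i\bar\nu_i\gamma^\mu P_L\nu_i\Big).
\end{equation}
We write $\lambda=(g_\chi g_N)^2$ and $\alpha=g_\chi^2/4\pi$. As in that work, $X$ decays equally to the three neutrino flavors, and its decay length $L$ at energy $m_\chi$ is a free parameter.

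Consider first the largest signal that neutron stars can give, with the inputs of Ref.~\cite{NT}. Each star has $M=1.5M_\odot$ and $R=10$~km, so $B\equiv1-2G_NM/R=0.557$. A particle of asymptotic speed $u\ll1$ reaches the surface only if its impact parameter obeys $b^2u^2\le R^2(1-B)/B$. For the Maxwellian used there, $\langle1/u\rangle\le2/(\sqrt\pi v_c)$, with $v_c$ the circular speed. Redshift lets at most a fraction $\sqrt B$ of the captured rest energy escape in mediators. The neutrino energy flux at $D=8$~kpc therefore satisfies
\begin{equation}
F\le\frac{\sqrt B}{4\pi D^2}\,\pi R^2\,\frac{1-B}{B}\,\frac{2}{\sqrt\pi}\int d^3r\,\frac{n_{\rm NS}\,\rho_\chi}{v_c}
\end{equation}
for every DM mass and cross section.

With $r$ in parsecs, $n_{\rm NS}=5.98\times10^3r^{-1.7}\,{\rm pc}^{-3}$ for $0.1<r<2$ and $2.08\times10^4r^{-3.5}\,{\rm pc}^{-3}$ for $2<r<100$. The density obeys $\rho_\chi\le0.42\,(12000/r)^\gamma$~GeV\,cm$^{-3}$. The mass model gives $v_c\ge131\,r^{-1/2}$~km/s in the inner zone and $v_c\ge90$~km/s in the outer one. The integral is then at most $9.2\times10^6$ for $\gamma=1$ and $9.7\times10^8$ for $\gamma=1.5$, in GeV\,cm$^{-3}$/(km/s). Hence
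\begin{equation}
F\le2.3\times10^{-11}\quad(\gamma=1),\qquad F\le2.4\times10^{-9}\quad(\gamma=1.5),
\end{equation}
in GeV\,cm$^{-2}$s$^{-1}$.

A cubic kilometer of ice holds $5.5\times10^{38}$ nucleons. One third of the flux has muon flavor, and the charged-current cross section averaged over $\nu$ and $\bar\nu$ obeys $\sigma_{\rm CC}/E\le0.51\times10^{-38}$~cm$^2$/GeV. Seven years thus give at most $0.005$ ($\gamma=1$) or $0.5$ ($\gamma=1.5$) muons per km$^3$.

An exclusion at 90\% confidence needs 2.3 expected events even without background. This calls for a fully efficient, background-free target of about $500$ or $5$~km$^3$, respectively, and more at high energy, where $\sigma_{\rm CC}/E$ falls. ANTARES is far smaller. IceCube instruments 1~km$^3$ and sees the Galactic Center above its horizon, among atmospheric muons. We therefore cannot reproduce the exclusions of Refs.~\cite{NT,Nguyen}. This argument does not affect gamma-ray bounds, and what follows does not rely on it.

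\section{Dark matter capture and annihilation in the Earth}
\label{sec:Earth}

A light mediator favors slow collisions. For a nucleus of mass $m_A$ and mass number $A$,
\begin{equation}
\frac{d\sigma}{dq^2}=\frac{h(q^2)}{v^2},\qquad h(q^2)=\frac{\lambda A^2}{4\pi(q^2+m_X^2)^2},\qquad q\le2\mu v,
\label{eq:dsigma}
\end{equation}
where $\mu$ is the reduced mass. For iron in the Earth's core, $q$ reaches 4--5~MeV, which exceeds $m_X$ but leaves the nuclear form factor at unity. The incident speed is over ten times the nuclear thermal speed $\sqrt{T/m_A}$, so we treat the nuclei as free and at rest.

The usual capture formula~\cite{Gould87} counts every particle scattered below the escape speed. For heavy DM this needs justification. A PeV particle that loses 100~eV is left on an orbit extending far beyond the Hill sphere, where the Sun can remove it. We now show that such losses have only a bounded effect.

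\subsection{Capture}

Let $\mathcal E=v^2/2+\Phi({\bf r})$ be the geocentric energy per unit mass, with $\Phi$ the Earth's own potential. We count a particle as captured only when $\mathcal E\le\mathcal E_1\equiv-G_NM_\oplus/5R_\oplus$. It is then confined to $r\le5R_\oplus$, where we neglect tides (about $2\times10^{-5}$ of the Earth's pull at most). Outside this radius we allow any time-dependent gravitational perturbation.

The loosely bound region is
\begin{equation}
\Omega=\{r<r_1,\ \mathcal E_1<\mathcal E<0\},\qquad r_1=3\times10^{11}~{\rm cm},
\end{equation}
where $r_1$ is twice the Hill radius. Since $|\Phi|\le G_NM_\oplus/r$, its phase-space volume is
\begin{equation}
V=\int_\Omega d^3r\,d^3v\le\frac{32\pi^2}{9}(2G_NM_\oplus r_1)^{3/2}=1.3\times10^{50}~{\rm cm^6\,s^{-3}}.
\end{equation}

Particles enter $\Omega$ from heliocentric orbits close to the Earth's. We assume that these orbits have a phase-space mass density of at least $f_1=\eta f_0$, where
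\begin{equation}
f_0=\frac{\rho_0\,e^{-v_\odot^2/v_0^2}}{\pi^{3/2}v_0^3}=1.33\times10^{-24}~{\rm GeV\,s^3\,cm^{-6}}
\end{equation}
is the halo value. Here $\rho_0=0.3$~GeV\,cm$^{-3}$, $v_0=238$~km/s and $v_\odot=250$~km/s~\cite{Baxter}. Gravitational diffusion by Jupiter, Venus and the Earth gives the standard value $\eta\simeq1$~\cite{Gould91,SE}. An earlier estimate, lower by up to an order of magnitude~\cite{LE}, included losses to the Sun but not the compensating gains~\cite{SE}. We keep $\eta$ explicit.

\medskip
\noindent\textbf{Capture inequality.} \emph{Let $m_\chi$ exceed all nuclear masses. Consider a mass $M_A$ of nuclei located where $2(\mathcal E_1-\Phi)\ge w^2$. In any time interval of length $t$, they capture a DM mass}
\begin{equation}
M_{\rm cap}\ge f_1(Qt-V),\qquad Q=\frac{\lambda A^2M_A}{2m_A^2m_\chi}\;\ell\!\left(\frac{4\mu^2w^2}{m_X^2}\right),
\label{eq:main}
\end{equation}
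\emph{where $\ell(x)=\ln(1+x)-x/(1+x)$. This holds for any number of collisions and any perturbation of the kind allowed above.}

\medskip
\noindent\emph{Proof.} Gravity preserves phase-space volume. In $\Omega$ the density therefore obeys
\begin{equation}
Df/Dt=K[f]-\nu f,
\label{eq:kin}
\end{equation}
where $D/Dt$ follows the perturbed orbits, $\nu$ is the collision rate and $K$ is the gain operator. This equation is linear and preserves positivity. Collisions only lower $\mathcal E$, so nothing returns from $\mathcal E\le\mathcal E_1$.

We first show that collisions cannot deplete a uniform distribution. For nuclei of number density $n$, Eq.~\eqref{eq:dsigma} corresponds to the rate
\begin{equation}
\frac n\pi\,h(q^2)\,\delta\!\left({\bf q}\cdot{\bf v}-\frac{q^2}{2\mu}\right)d^3q
\end{equation}
for ${\bf v}\to{\bf v}-{\bf q}/m_\chi$. Integration gives $\nu=(n/v)\int_0^{4\mu^2v^2}h\,dq^2$. In the gain term the initial velocity is ${\bf v}+{\bf q}/m_\chi$. This replaces $\mu$ by $\mu'=(1/m_A-1/m_\chi)^{-1}>\mu$. For each nuclear species, therefore,
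\begin{equation}
K[1]-\nu=\frac nv\int_{4\mu^2v^2}^{4\mu'^2v^2}h\,dq^2\ge0.
\end{equation}

Next, let $g$ solve Eq.~\eqref{eq:kin} with no inflow, starting from $g=f_1$ on $\Omega$ at the beginning of the interval, and set $g=0$ outside $\Omega$. The function $f+g-f_1$ is initially non-negative and has non-negative inflow. It obeys Eq.~\eqref{eq:kin} with the added source $f_1(K[1]-\nu)\ge0$. Hence $f\ge f_1-g$ at all later times.

The capture rate is a positive linear functional of the distribution. The total mass captured from $g$ cannot exceed its initial mass $f_1V$. It remains to evaluate the rate for the constant $f_1$.

A collision lowers $\mathcal E$ by $q^2/(2m_Am_\chi)$, so it captures the particles lying within that distance above $\mathcal E_1$. These all have $v\ge w$, so every $q\le2\mu w$ is allowed. Using $d^3v\;v\,d\sigma=4\pi\,d\mathcal E\,h\,dq^2$, the rate is at least
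\begin{equation}
f_1\,\frac{M_A}{m_A}\,4\pi\int_0^{4\mu^2w^2}\frac{q^2}{2m_Am_\chi}\,h\,dq^2=f_1Q.
\end{equation}
This proves Eq.~\eqref{eq:main}. \hfill$\square$

\medskip
Tides can thus cost at most a delay $V/Q$. Moreover, for $m_X\lesssim2\mu w$ the rate depends on the depth of the potential only through a logarithm. The equilibrium flux from a body then scales as its mass divided by its distance squared. This ratio is 450 times larger for the iron in the Earth's core than for the whole Sun.

We keep only this iron, $M_A=1.64\times10^{27}$~g~\cite{McD}. The gravitational acceleration exceeds $9.8$~m\,s$^{-2}$ throughout the 2891~km above the core~\cite{PREM}, so we may take $w=12.5$~km/s. For $m_\chi\ge10$~TeV this gives $2\mu w\ge4.3$~MeV. Then $\ell=2.0$ at $m_X=2m_e$, and we use this value, conservatively, for all lighter mediators. The number capture rate $f_1Q/m_\chi$ is
\begin{equation}
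C=4.4\times10^{35}\,\eta\,\lambda\left(\frac{\rm TeV}{m_\chi}\right)^2{\rm s}^{-1}.
\label{eq:C}
\end{equation}

\subsection{Annihilation}

At the limits found below, $m_\chi C\ge1.2\times10^{13}$~GeV/s. Three timescale estimates then justify treating the captured DM as a thermal cloud fed at the rate $C$.
\begin{itemize}
\item The tidal delay $V/Q$ is below $0.5$~Myr.
\item The deceleration in the core, of volume $V_c$, is about $Q/(4\pi w^2V_c)$. It stops a particle in roughly 15~yr or less. A captured orbit spends about 2\% of its time there, so it thermalizes in roughly $10^3$~yr.
\item Halo DM ejects a settled particle at the rate $4\pi\alpha^2\rho_0\langle1/u\rangle/(m_\chi^3v_{\rm esc}^2)$. Over the Earth's age, $t_\oplus=4.5$~Gyr, the probability is $0.03\,(\alpha/0.1)^2(10~{\rm TeV}/m_\chi)^3$.
\end{itemize}

The cloud is Gaussian, with effective volume $V_{\rm eff}=(4\pi T/m_\chi\omega^2)^{3/2}$. At the Earth's center, $T\simeq0.5$~eV and $\omega=(4\pi G_N\rho_c/3)^{1/2}=1.9\times10^{-3}$~s$^{-1}$. Its momenta, $\sqrt{m_\chi T}>2$~MeV, exceed $m_X$, so annihilation is in the Coulomb regime~\cite{vHP,PPV}:
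\begin{equation}
\langle\sigma v\rangle=\kappa\,\frac{\pi\alpha^2}{m_\chi^2}\,2\pi\alpha\sqrt{\frac{m_\chi}{\pi T}} .
\end{equation}
Direct annihilation contributes 1 to $\kappa$, and formation of the $\chi\bar\chi$ ground state contributes $3.1$. Excited states only add to it. We set $\kappa=4$.

The total number $N$ of $\chi$ and $\bar\chi$ obeys $\dot N=C-C_AN^2$, with $C_A=\langle\sigma v\rangle/2V_{\rm eff}=\kappa\alpha^3\omega^3/8T^2$. This coefficient does not depend on $m_\chi$. The annihilation rate today is
\begin{equation}
\Gamma=\frac C2\tanh^2\sqrt{\frac{C}{C_{\rm eq}}},\qquad C_{\rm eq}=\frac1{C_At_\oplus^2}=8.3\times10^6\left(\frac{0.1}{\alpha}\right)^3{\rm s}^{-1}.
\label{eq:Gamma}
\end{equation}

\section{Bounds on dark matter-nucleon scattering}
\label{sec:bounds}

The signal is a flux of upgoing muons from the nadir. A muon neutrino of energy $E$ from the center delivers a muon above $E_{\rm th}$ to the detector with probability
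\begin{equation}
Y(E)\simeq\frac{N_A\,\sigma_{\rm CC}}{b}\,\ln\!\left[\frac{a+bE/2}{a+bE_{\rm th}}\right]e^{-1.4\,\sigma_{\rm CC}\mathcal N},
\end{equation}
set to zero when the logarithm is negative. Here $N_A$ is Avogadro's number, and $\mathcal N=3.3\times10^{33}$~cm$^{-2}$ is the nucleon column from the center. The constants $a=2.7\times10^{-3}$~GeV\,cm$^2$/g and $b=4.7\times10^{-6}$~cm$^2$/g fix the muon range~\cite{MMC}.

We take $\sigma_{\rm CC}$ from Ref.~\cite{CSMS}, averaged over $\nu$ and $\bar\nu$. It equals $4.9$, $39$, $195$, $675$ and $1900$~pb at $1$, $10$, $10^2$, $10^3$ and $10^4$~TeV. The factor 1.4 accounts for neutral currents. We give the muon only half the neutrino energy, and we discard every neutrino that interacts on the way.

A mediator of energy $E$ produces two neutrinos with a flat spectrum, so its muon yield is
\begin{equation}
y(E)=\frac{2}{3E}\int_0^EY(E')\,dE'.
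\end{equation}
An annihilation gives two mediators, or three if it proceeds through a spin-triplet bound state. Their energies sum to $2m_\chi$ and none exceeds $m_\chi$, so at least two lie in $[m_\chi/2,m_\chi]$. Let $y_*$ be the minimum of $y$ on this interval. The muon flux then satisfies
\begin{equation}
\Phi_\mu\ge\frac{2y_*P\,\Gamma}{4\pi R_\oplus^2},\qquad P=1-e^{-R_\oplus/L}.
\label{eq:flux}
\end{equation}
Decays away from the center only reduce the absorption.

We compare Eq.~\eqref{eq:flux} with two IceCube results.

\medskip
\noindent(a) For hard spectra and masses of 1--10~TeV, the 90\% limit on the muon flux from the Earth's center is below $100$~km$^{-2}$yr$^{-1}$~\cite{IC1}. We use this value with $E_{\rm th}\simeq0$. Above 10~TeV we assume that the acceptance per muon does not fall with energy.

\medskip
\noindent(b) In 2060 days, IceCube recorded 29 tracks with reconstructed muon energy above 200~TeV~\cite{IC6}. None lies within $30^\circ$ of the nadir. We adopt an area of $0.5$~km$^2$, about half the detector's footprint. A limit of 2.3 events then gives $\Phi_\mu<0.82$~km$^{-2}$yr$^{-1}$ for $E_{\rm th}=200$~TeV. As a check, we apply this response to the cosmic flux measured in Ref.~\cite{IC6}. It predicts only about 14 such tracks even for a transparent Earth, so on average it underestimates the acceptance.

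\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$m_\chi$ & Data & $y_*$ & $\Gamma_{\max}$ [s$^{-1}$] & $\lambda_{\max}$ & $\sigma_{\chi n}^{\rm eq}$ [cm$^2$] & $\lambda_{\rm DD}/\lambda_{\max}$\\
\hline
10 TeV & (a) & $1.2\times10^{-6}$ & $6.7\times10^8$ & $3.1\times10^{-25}$ & $4\times10^{-52}$ & 25\\
100 TeV & (a) & $1.3\times10^{-5}$ & $6.2\times10^7$ & $2.8\times10^{-24}$ & $3\times10^{-51}$ & 28\\
1 PeV & (a) & $2.5\times10^{-5}$ & $3.2\times10^7$ & $1.5\times10^{-22}$ & $2\times10^{-49}$ & 5\\
2 PeV & (b) & $1.0\times10^{-6}$ & $6.6\times10^6$ & $1.5\times10^{-22}$ & $2\times10^{-49}$ & 10\\
5 PeV & (b) & $1.2\times10^{-6}$ & $5.5\times10^6$ & $8.3\times10^{-22}$ & $1\times10^{-48}$ & 5\\
10 PeV & (b) & $7\times10^{-7}$ & $9.4\times10^6$ & $5.0\times10^{-21}$ & $6\times10^{-48}$ & 1.6\\
\hline
\end{tabular}
\caption{Upper limits (90\% C.L.) on $\lambda=(g_\chi g_N)^2$ for $m_X<2m_e$, $\alpha=0.1$ and $\eta=P=1$. The last two columns follow from Eqs.~\eqref{eq:sigeq} and~\eqref{eq:DD}.}
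\label{tab:limits}
\end{table}

\medskip
Equations~\eqref{eq:C}, \eqref{eq:Gamma} and~\eqref{eq:flux} give Table~\ref{tab:limits}. Since $\Gamma/C$ increases with $C$, the limit for other values of $\eta$ and $P$ is no weaker than $\lambda_{\max}/\eta P$. In particular,
\begin{equation}
\boxed{\;(g_\chi g_N)^2<\frac{3.1\times10^{-26}}{\eta P}\,\frac{m_\chi}{\rm TeV},\qquad10~{\rm TeV}\le m_\chi\le100~{\rm TeV}.\;}
\label{eq:limit}
\end{equation}
The value of $\alpha$ enters only through $C_{\rm eq}$. Lowering it to $0.03$ changes the first row by less than 10\%.

\paragraph{Comparison with neutron stars.}
References~\cite{NT,Nguyen} treat scattering as a contact interaction, whereas Eq.~\eqref{eq:dsigma} depends on momentum transfer. To compare the two, we use the contact cross section with the same stopping power at their infall speed $v=2/3$. With nonrelativistic kinematics, as in their treatment,
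\begin{equation}
\sigma_{\chi n}^{\rm eq}=\frac{\lambda\,\ell(4m_n^2v^2/m_X^2)}{8\pi m_n^2v^4}=1.2\times10^{-27}\lambda~{\rm cm}^2\qquad(m_X=1~{\rm MeV}).
\label{eq:sigeq}
\end{equation}
This should not be confused with the much larger zero-momentum cross section $\lambda m_n^2/\pi m_X^4$. Our limits lie between $300$ and $5\times10^6$ times below the value $2\times10^{-45}$~cm$^2$ at which a neutron star becomes opaque. By Section~\ref{sec:NS}, even opaque stars give no present neutrino bound.

\paragraph{Comparison with direct detection.}
Consider a detector with exposure $\mathcal X$, perfect efficiency above a recoil energy $E_R$, and no background. Integrating Eq.~\eqref{eq:dsigma} from $q^2=2m_AE_R$, with no form-factor suppression, bounds its event count by
\begin{equation}
N_{\rm DD}\le\frac{\mathcal X}{E_R}\,\frac{\rho_0\langle1/u\rangle}{m_\chi}\,\frac{\lambda A^2}{8\pi m_A^2}.
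\end{equation}
This is essentially the same for every target. With $\langle1/u\rangle=(290~{\rm km/s})^{-1}$, such a detector cannot exclude couplings below
\begin{equation}
\lambda_{\rm DD}=7.8\times10^{-25}\,\frac{m_\chi}{\rm TeV}\;\frac{1~{\rm t\,yr/keV}}{\mathcal X/E_R}.
\label{eq:DD}
\end{equation}
The LZ search has $\mathcal X=4.2$~t\,yr and a threshold near 5~keV~\cite{LZ}, so the table uses $\mathcal X/E_R=1$~t\,yr/keV. Matching Eq.~\eqref{eq:limit} at that threshold would take about 125~t\,yr with no background. If $X$ couples only to neutrons or only to protons, $A$ becomes $A-Z$ or $Z$ in both bounds, and their ratio changes by less than 30\%.

\paragraph{Range of validity.}
Equation~\eqref{eq:main} is proved under its stated assumptions. Table~\ref{tab:limits} is an analytic recast with an approximate detector response, so the gain at 10~PeV is marginal. At 10--100~TeV the Earth remains ahead of direct detection for $\eta P>0.04$. For $\eta=1$ this means $L\lesssim1.6\times10^5$~km. At longer decay lengths the bound weakens linearly, so it does not usefully cover the Galactic-scale values also considered in Refs.~\cite{NT,Nguyen}.

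We have constrained the product $g_\chi g_N$ and have not imposed separate bounds on the mediator's couplings. The decay length is $L=8\pi m_\chi/g_\nu^2m_X^2$, so $L<R_\oplus$ requires $g_\nu\gtrsim3\times10^{-6}$ at $m_\chi=10$~TeV and $m_X=1$~MeV. Such a mediator conflicts with the measured $N_{\rm eff}$ under a standard thermal history~\cite{Escudero}. Our limit uses only present-day data and is independent of that history.

\section{Summary}

We have reexamined neutrino searches for heavy DM with a sub-MeV, long-lived mediator. Galactic Center neutron stars yield at most half a muon per cubic kilometer in seven years, even for a steep cusp. The Earth does much better, because capture through a light mediator depends only logarithmically on the escape speed and because tides can only delay it. Under the assumptions above, existing IceCube data exclude values of $(g_\chi g_N)^2$ about 25 times below the reach of an ideal LZ-size detector at 10--100~TeV, and about five times below it up to 5~PeV. We have omitted the mantle, neutrino regeneration and the ten-year IceCube sample~\cite{IC10}, so a dedicated analysis should improve on these limits.

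\end{document}
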